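# A short proof of uniform asymptotic normality for MM-location estimates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Salibian-Barrera and Zamar (2004) proved that an M-estimate of location computed with an S-scale is asymptotically normal, uniformly over a contamination neighborhood of known size. We give a short proof under the same hypotheses. The scale and the location are each trapped between two explicit points at which a monotone function has opposite signs. No preliminary consistency theorem is needed, and the sample S-location is never used. One more paragraph gives a uniform Berry–Esseen bound of order $n^{-1/2}$.

## 1. The theorem

Let $F_0$ have a positive, even, unimodal density $f_0$. Fix $0<\varepsilon<1/2$ and $0<b<1$, and put
$$\mathcal H_\varepsilon=\{(1-\varepsilon)F_0+\varepsilon H:\ H\text{ any distribution function}\}.$$
For a function $g$ and a distribution function $G$, write
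$$g_G(t,s)=\int g\Big(\frac{x-t}{s}\Big)\,dG(x),\qquad t\in\mathbb R,\ s>0 .$$

**(A1)** The functions $\rho$ and $\psi$ are twice continuously differentiable. The function $\rho$ is even and nondecreasing on $[0,\infty)$, with $\rho(0)=0$. The function $\psi$ is odd and nondecreasing. For some $c>0$, both equal $1$ on $[c,\infty)$.

Let $s_G(t)$ be a solution $s$ of $\rho_G(t,s)=b$. The *S-scale* $\sigma(G)$, the *S-location* $\tilde\mu(G)$ and the *MM-location* $\mu(G)$ are defined by
$$\sigma(G)=\inf_t s_G(t),\qquad \tilde\mu(G)=\arg\min_t s_G(t),\qquad \psi_G(\mu(G),\sigma(G))=0 .$$

When an equation has several solutions, any one may be chosen. The function $\rho_G(t,\cdot)$ is continuous and nonincreasing, and tends to $0$ at infinity. So the scale equation has no solution only if $\rho_G(t,\cdot)<b$ everywhere, and then we put $s_G(t)=0$, as usual. If $\sigma(G)=0$, then $\mu(G)$ is arbitrary.

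**(A2)** There are constants $0<s^-\le s^+<\infty$ and $t^*$ such that $s^-\le\sigma(F)\le s^+$ for all $F\in\mathcal H_\varepsilon$, and
$$\inf_{s^-\le s\le s^+}\big[\rho_{F_0}(t,s)-\rho_{F_0}(0,s)\big]>\frac{\varepsilon}{1-\varepsilon}\qquad\text{for all }|t|\ge t^*, \tag{1}$$
$$\inf_{|t|\le t^*,\ s^-\le s\le s^+}(\rho'')_{F_0}(t,s)>\frac{\varepsilon}{1-\varepsilon}\,\sup_u\,[\rho''(u)]^- . \tag{2}$$
Here $[y]^-=\max(-y,0)$. Note that (1) forces $t^*>0$.

For $F\in\mathcal H_\varepsilon$, abbreviate $\sigma=\sigma(F)$, $\tau=\tilde\mu(F)$ and $\mu=\mu(F)$. With $U=(X-\tau)/\sigma$ and $Z=(X-\mu)/\sigma$, set
$$A=\frac{E_F[U\rho'(U)]}{\sigma},\qquad B=\frac{E_F[\psi'(Z)]}{\sigma},\qquad D=\frac{E_F[Z\psi'(Z)]}{\sigma},\qquad J=\frac DA,$$
$$I_F(x)=\frac1B\Big[\psi\Big(\frac{x-\mu}{\sigma}\Big)-J\Big(\rho\Big(\frac{x-\tau}{\sigma}\Big)-b\Big)\Big],\qquad V(F)=E_F\big[I_F(X)^2\big].$$
Section 4 shows that these quantities are well defined.

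Let $F_n$ be the empirical distribution function of an i.i.d. sample $X_1,\dots,X_n$ from $F$. The estimate is $\hat\mu_n=\mu(F_n)$, chosen measurably.

**Theorem 1** (Salibian-Barrera and Zamar [1, Theorem 3]). *Under* (A1) *and* (A2),
$$\Delta_n:=\sup_{F\in\mathcal H_\varepsilon}\ \sup_{x\in\mathbb R}\ \Big|P_F\Big\{\frac{\sqrt n\,(\hat\mu_n-\mu(F))}{\sqrt{V(F)}}<x\Big\}-\Phi(x)\Big|\longrightarrow0 .$$

The hypotheses are those of [1]. Assumption (A1) collects its conditions (P.1), (P.2), (P.4), (P.5) and (R.1)–(R.5), with its standing assumption $\rho(0)=0$. Assumption (A2) is its (14)–(16). The nominal location and scale are normalized to $0$ and $1$, as those conditions presuppose; by equivariance this loses nothing. Our $V(F)$ is its formula (18), since $1/B=\sigma H(F)$ in the notation there, once a stray $t$ is deleted from the printed $H(F)$.

## 2. Previous work and what is new

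The proof in [1], which builds on the thesis [2], rests on three uniform consistency theorems:

- one for the S-scale, quoted from Martin and Zamar [3];
- one for the M-location;
- one for the S-location, proved by a finite covering argument.

These feed into a linearization with a remainder that is uniformly small in probability. The details of the linearization are left to a technical report. The Berry–Esseen theorem then finishes the proof.

Omelka and Salibián-Barrera [4] extended uniform consistency and uniform asymptotic normality to regression. Fasano, Maronna, Sued and Yohai [5] treat regression MM-functionals at a fixed distribution. They first prove continuity and then linearize the joint system for the S-estimate, the scale and the MM-estimate. I know of no later simplification of the proof of Theorem 1. My comparison of proofs is with the published text of [1]; I have not examined the technical report or the full texts of [2] and [4].

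**The new proof** replaces all three consistency theorems and the stochastic linearization by one deterministic statement, proved with Taylor's formula and monotonicity.

**Proposition 2.** *Assume* (A1) *and* (A2). *There are $\delta_0>0$ and $C<\infty$ such that, for every $F\in\mathcal H_\varepsilon$ and every distribution function $G$ with $\delta:=\|G-F\|_\infty\le\delta_0$,*
$$\Big|\mu(G)-\mu(F)-\int I_F\,dG\Big|\le C\delta^2 .$$

The quadratic remainder also gives a rate, which [1] does not.

**Theorem 3.** *Under* (A1) *and* (A2), $\Delta_n=O(n^{-1/2})$.

To my knowledge, Proposition 2 and Theorem 3 are new for these estimates. The devices used are classical:

- Locating a monotone M-estimate by signs goes back to Huber [6].
- Expansions in the Kolmogorov distance were used by Boos and Serfling [7], and in locally uniform form in [8, 9].
- The treatment of the infimum defining the S-scale is an elementary case of the envelope principle under quadratic growth; see [10].
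- Using (1) for localization and (2) for convexity is the idea of [1]. We prove what we need of it.

Only two results beyond calculus and basic probability are quoted.

**Dvoretzky–Kiefer–Wolfowitz inequality,** with Massart's constant [11]. For every $F$ and $y>0$, $P_F(\|F_n-F\|_\infty>y)\le2e^{-2ny^2}$. The proofs use only its integrated form,
$$E_F\|F_n-F\|_\infty^2\le 1/n. \tag{3}$$

**Berry–Esseen theorem** [12, §XVI.5]. If $Y_1,\dots,Y_n$ are i.i.d. with mean $0$ and variance $1$, the distribution function of $n^{-1/2}\sum Y_i$ is everywhere within $3E|Y_1|^3/\sqrt n$ of $\Phi$.

**Convention.** All constants, including those in $O(\cdot)$ and in "$\delta$ small", depend only on $\rho,\psi,b,F_0,\varepsilon,s^\pm,t^*$. They never depend on $F$, $G$, $n$ or any running variable.

## 3. Two elementary tools

**Derivative bounds.** Let $g$ be $\rho$ or $\psi$, let $F,G$ be any distribution functions, and put $\delta=\|G-F\|_\infty$. On the half-plane $t\in\mathbb R$, $s\ge s^-/2$,
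$$\nabla g_G=O(1),\qquad\nabla^2g_G=O(1),\qquad g_G-g_F=O(\delta),\qquad \nabla(g_G-g_F)=O(\delta). \tag{4}$$

Indeed, $\nabla g_G=-s^{-1}\big((g')_G,\ (ug')_G\big)$, where $ug'$ denotes $u\mapsto ug'(u)$. Both $g'$ and $ug'$ are $C^1$ with compact support, which gives the first two bounds. For $p\in\{g,\,g',\,ug'\}$, integration by parts gives
$$|p_G(t,s)-p_F(t,s)|=\Big|\int (G-F)(t+su)\,p'(u)\,du\Big|\le\delta\int|p'|,$$
which proves the last two.

**Trapping a sign change.** Say that a function $\varphi$ *crosses at* $h^*$ if
$$\varphi(h)>0\ \Rightarrow\ h\le h^*,\qquad\qquad\varphi(h)<0\ \Rightarrow\ h\ge h^*.$$

If $\sigma(G)>0$, the nonincreasing function $\psi_G(\cdot,\sigma(G))$ crosses at its root $\mu(G)$. Likewise,
$$m_G(s):=\inf_t\rho_G(t,s)-b\quad\text{crosses at }\sigma(G). \tag{5}$$
For if $m_G(s)>0$, then $s_G(t)>s$ for every $t$. If $m_G(s)<0$, then $s_G(t)<s$ for some $t$.

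**Lemma 4.** *Let $C\ge1$, $K=6C^6$ and $0<\delta\le1/K$. Suppose that $|a|\le C\delta$, that $\lambda\ge1/C$, and that*
$$|\varphi(h)-(a-\lambda h)|\le C(\delta^2+h^2)\qquad\text{for }|h|\le1/C .$$
*If $\varphi$ crosses at $h^*$, then $|h^*-a/\lambda|\le K\delta^2$.*

*Proof.* The points $h_\pm=a/\lambda\pm K\delta^2$ satisfy $|h_\pm|\le2C^2\delta\le1/C$. At these points the error is at most $5C^5\delta^2$. The linear term is $\mp\lambda K\delta^2$, of modulus at least $6C^5\delta^2$. Hence $\varphi(h_+)<0<\varphi(h_-)$, and $h_-\le h^*\le h_+$. ∎

The lemma does not assume that $h^*$ is small. This is why no consistency theorem is needed.

## 4. What the hypotheses say about $F$

Fix $F=(1-\varepsilon)F_0+\varepsilon H$. We show that, for a constant $\kappa>0$,
$$\rho_F(\tau,\sigma)=b,\qquad \rho_F(t,\sigma)-b\ge\kappa\min(1,|t-\tau|)^2\quad\text{for all }t, \tag{6}$$
$$A,\ B,\ V(F)\ge\kappa,\qquad \sup_x|I_F(x)|=O(1),\qquad E_FI_F(X)=0. \tag{7}$$
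We decrease $\kappa$ as needed.

**Quadratic growth.** Put $q(t)=\rho_F(t,\sigma)$. By (4), $m_F$ is Lipschitz near $\sigma$. So (5) gives $m_F(\sigma)=0$, that is, $\inf q=b$.

The function $\rho_{F_0}(\cdot,\sigma)$ is even. It is nondecreasing for $t\ge0$, because there, by unimodality,
$$\partial_t\rho_{F_0}(t,\sigma)=\int_0^c\rho'(u)\,[f_0(t-\sigma u)-f_0(t+\sigma u)]\,du\ge0 .$$
Therefore (1) and (2) give
$$q(t)-q(0)\ge(1-\varepsilon)\big[\rho_{F_0}(t^*,\sigma)-\rho_{F_0}(0,\sigma)\big]-\varepsilon\ge\kappa\qquad(|t|\ge t^*),$$
$$q''(t)\ge\sigma^{-2}\big[(1-\varepsilon)(\rho'')_{F_0}(t,\sigma)-\varepsilon\sup[\rho'']^-\big]\ge2\kappa\qquad(|t|\le t^*).$$
So $q$ attains its infimum $b$ at a point $\tau\in(-t^*,t^*)$. We have $q(t)-b\ge\kappa(t-\tau)^2$ on $[-t^*,t^*]$ and $q(t)-b\ge\kappa$ outside it. This is (6). We check below that this $\tau$ is $\tilde\mu(F)$.

**Slopes.** Choose $\ell$ with $(1-\varepsilon)P_{F_0}(|X|\le\ell)>1/2$, and put $L=\max(t^*,\ell+cs^+)$. For $t\ge L$, we have $\psi((X-t)/\sigma)=-1$ with $F$-probability greater than $1/2$, so $\psi_F(t,\sigma)<0$. Similarly, $\psi_F(t,\sigma)>0$ for $t\le-L$. Hence a root $\mu$ exists, and $|\mu|,|\tau|\le L$.

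Put $M=L+cs^+$. Since $u\rho'(u)\ge0$, $\psi'\ge0$, and $f_0\ge f_0(M)>0$ on $[-M,M]$, discarding $H$ gives
$$A\ge(1-\varepsilon)f_0(M)\int u\rho'(u)\,du\ge\kappa,\qquad B\ge(1-\varepsilon)f_0(M)\int\psi'(u)\,du\ge\kappa .$$
By the formula for $\nabla g_F$,
$$\partial_s\rho_F(\tau,\sigma)=-A,\qquad\nabla\psi_F(\mu,\sigma)=-(B,D). \tag{8}$$

A monotone function with nonzero derivative at a root has no other root. Thus $\mu$ is unique and $s_F(\tau)=\sigma$. For $t\ne\tau$, (6) gives $s_F(t)>\sigma$. So $\tau$ is the unique S-location of $F$.

By (4) and (8), $A$, $B$ and $D$ are $O(1)$. Since $A,B\ge\kappa$, so are $J$ and $I_F$. The equations $\psi_F(\mu,\sigma)=0$ and $\rho_F(\tau,\sigma)=b$ give $E_FI_F(X)=0$.

**Variance.** The function $BI_F$ equals $1-J(1-b)$ on $[M,\infty)$ and $-1-J(1-b)$ on $(-\infty,-M]$. These values differ by $2$, so one has modulus at least $1$. Each half-line has $F$-probability at least $(1-\varepsilon)F_0(-M)$. Therefore
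$$V(F)\ge(1-\varepsilon)F_0(-M)/B^2\ge\kappa,$$
which completes (7).

## 5. Proof of Proposition 2

The case $G=F$ is trivial, so let $\delta>0$ be small. By (4),
$$\alpha:=\rho_G(\tau,\sigma)-b=O(\delta),\qquad\beta:=\psi_G(\mu,\sigma)=O(\delta).$$

**The scale.** For $t\in\mathbb R$ write $w=\min(1,|t-\tau|)$. By (4) and (8),
$$\rho_G(t,\sigma)=\rho_F(t,\sigma)+\alpha+O(\delta w),\qquad\partial_s\rho_G(t,\sigma)=-A+O(\delta+w).$$
When $|t-\tau|\le1$, these follow from the mean value theorem applied to $\rho_G-\rho_F$ and to $\partial_s\rho_G$. Otherwise $w=1$ and they are immediate from (4).

Let $|h|\le s^-/2$ and $r=\delta+|h|$. Taylor's formula in $s$ gives, for all real $t$,
$$\rho_G(t,\sigma+h)-b=\alpha-Ah+\big[\rho_F(t,\sigma)-b\big]+O(rw+r^2). \tag{9}$$

Now take the infimum over $t$. For an upper bound choose $t=\tau$, where both the bracket and $w$ vanish. For a lower bound, the bracket is at least $\kappa w^2$ by (6), and for any constant $C$,
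$$\kappa w^2-Crw\ge-\frac{C^2r^2}{4\kappa}.$$
The two bounds together give
$$m_G(\sigma+h)=\alpha-Ah+O(\delta^2+h^2).$$
By (5), the left side crosses at $h=\sigma(G)-\sigma$. Lemma 4 yields
$$\sigma(G)-\sigma=\alpha/A+O(\delta^2). \tag{10}$$
In particular, $\sigma(G)-\sigma=O(\delta)$, and $\sigma(G)\ge s^-/2$ for small $\delta$.

**The location.** By (4) and (8), $\nabla\psi_G(\mu,\sigma)=-(B,D)+O(\delta)$. Taylor's formula and (10) give
$$\begin{aligned}\psi_G(\mu+h,\sigma(G))&=\beta-Bh-D\,(\sigma(G)-\sigma)+O(\delta^2+h^2)\\&=(\beta-J\alpha)-Bh+O(\delta^2+h^2).\end{aligned}$$
The left side crosses at $h=\mu(G)-\mu$. Lemma 4 yields
$$\mu(G)-\mu=\frac{\beta-J\alpha}{B}+O(\delta^2)=\int I_F\,dG+O(\delta^2).\qquad∎$$

## 6. Proof of Theorem 1

Put
$$T=\frac{\sqrt n\,(\hat\mu_n-\mu)}{\sqrt{V(F)}},\qquad S=\frac1{\sqrt{nV(F)}}\sum_{i=1}^nI_F(X_i),\qquad\delta_n=\|F_n-F\|_\infty .$$
By (7) and the Berry–Esseen theorem,
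$$P_F(S<x)=\Phi(x)+O(n^{-1/2}). \tag{11}$$
By (7) and Proposition 2 with $G=F_n$, there is a constant $C$ such that
$$|T-S|\le C\sqrt n\,\delta_n^2\qquad\text{whenever }\delta_n\le\delta_0. \tag{12}$$

Let $\eta=n^{-1/4}$. Markov's inequality and (3) give
$$P_F(|T-S|>\eta)\le\frac1{n\delta_0^2}+\frac{C}{\eta\sqrt n}=O(\eta).$$
Hence
$$P_F(S<x-\eta)-O(\eta)\le P_F(T<x)\le P_F(S<x+\eta)+O(\eta).$$
Since $\Phi$ is Lipschitz, (11) gives $\Delta_n=O(n^{-1/4})\to0$. ∎

This completes the proof of the main theorem of [1].

## 7. Proof of Theorem 3

General tools exist for sharpening such a rate, for example those of Chen and Shao [13]. Here the familiar device of conditioning on half of the sample suffices.

Let $n\ge2$. Split the sample into two blocks, each of size at least $n/3$, and write $S=S_1+S_2$ accordingly. Let $d_j$ be the Kolmogorov distance between $F$ and the empirical distribution function of block $j$. By convexity, $\delta_n\le\max(d_1,d_2)$. If exactly one of $T<x$ and $S<x$ holds, then $|S-x|\le|T-S|$. So (12) gives
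$$|P_F(T<x)-P_F(S<x)|\le P_F(\delta_n>\delta_0)+\sum_{j=1}^2P_F\big(|S_1+S_2-x|\le C\sqrt n\,d_j^2\big).$$

The first term is $O(1/n)$ by (3). Each block sum has variance at least $1/3$. By (7) and the Berry–Esseen theorem, it lies in any given interval of length $y$ with probability $O(y+n^{-1/2})$. Condition on block $j$, which fixes $S_j$ and $d_j$, and apply this bound to the other block sum. By (3), the $j$th term of the sum is
$$O\big(\sqrt n\,E_Fd_j^2+n^{-1/2}\big)=O(n^{-1/2}).$$
Together with (11), this proves the theorem. ∎

## 8. Two remarks

**Existence of $s^\pm$.** The scale bounds in (A2) are part of the hypotheses of [1], which quotes [3] for their existence when $\varepsilon<\min(b,1-b)$. This also follows directly from (5). The monotonicity of $\rho_{F_0}(\cdot,s)$ shown in Section 4 holds for every $s>0$, so
$$(1-\varepsilon)\rho_{F_0}(0,s)-b\le m_F(s)\le(1-\varepsilon)\rho_{F_0}(0,s)+\varepsilon-b .$$
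The left side is positive for small $s$, the right side is negative for large $s$, and neither depends on $F$.

**Consistency is now a consequence.** For small $\delta$, Section 5 shows that $\sigma(G)-\sigma$ and $\mu(G)-\mu$ are $O(\delta)$. Any S-location $t$ of $G$ satisfies $\rho_G(t,\sigma(G))=b$. Then (6), (9) and (10) give $\kappa w^2=O(\delta w+\delta^2)$, so $t-\tau=O(\delta)$ as well. Moreover, for each $y>0$,
$$\sup_FP_F\Big(\sup_{n\ge N}\delta_n>y\Big)\le2\sum_{n\ge N}e^{-2ny^2}\longrightarrow0\qquad(N\to\infty).$$
Under (A1) and (A2) we therefore recover the uniform strong consistency of all three estimates, from which the original proof started.
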